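\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bpi}{\overline{\pi}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\oP}{\overline{P}}
\newcommand{\oL}{\overline{L}}

\begin{document}
\title{A Short Proof of the Puppe Sequence of Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof that every based digraph map induces a
long exact sequence of the homotopy groups defined by Li, Wu, Yau and Zhang.
The proof consists of three explicit homotopies, written with $\min$ and $\max$,
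and an exchange of coordinates. Our mapping path digraph is made of
parametrized paths. The original one is made of paths modulo subdivision, and
we show that with that choice the theorem is false.
\end{abstract}
\maketitle

\section{Introduction}

Directed networks carry higher-order structure that can be studied with
invariants modelled on algebraic topology. The path homology of Grigor'yan,
Lin, Muranov and Yau \cite{GLMY12} is one such invariant. In 2014 the same
authors developed a homotopy theory of digraphs \cite{GLMY14}, a directed
counterpart of the $A$-homotopy theory of graphs \cite{BBLL}. In 2024, Li, Wu,
Yau and Zhang \cite{LWYZ} defined homotopy groups $\bpi_n(G)$ by means of grid
maps. Their main theorem attaches to a based digraph map $f$ a long exact
sequence of these groups, the Puppe sequence, whose third term is a digraph
analogue of the mapping path space of $f$.

For graphs, Carranza and Kapulkin \cite{CK} obtained long exact sequences from
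cubical sets, and Yamagata \cite{Yam} constructed a Puppe sequence directly
under a technical condition. Recently, Eldridge, Ivanov, Xu, Yau and Zhang
\cite[Section~3.3]{EIXYZ} proved the sequence for all digraph maps, using an
unreduced path digraph. They show that a cubical nerve of a digraph is a Kan
complex with homotopy groups $\bpi_n$, make digraphs a category of fibrant
objects, and then apply the long exact sequence for spaces. Kishimoto and Tong
\cite{KT} also compare $\bpi_n$ with the homotopy groups of a cubical set.

This paper proves the sequence directly from the definition of $\bpi_n$. Let
$J$ be the infinite line $0\to1\leftarrow2\to\cdots$. For a based digraph map
$f\colon X\to G$, let $P_f$ be the digraph of pairs $(x,\gamma)$, where $x$ is a
vertex of $X$ and $\gamma\colon J\to G$ starts at the base-point and is
eventually equal to $f(x)$.

\begin{theorem}[Theorem \ref{puppe}]\label{A}
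Every based digraph map $f\colon X\to G$ induces a long exact sequence of based
sets
\[
\cdots\to\bpi_{n+1}(X)\xrightarrow{f_{n+1}}\bpi_{n+1}(G)
\xrightarrow{\partial_{n+1}}\bpi_n(P_f)\xrightarrow{f'_n}\bpi_n(X)
\xrightarrow{f_n}\bpi_n(G)\to\cdots
\]
ending at $\bpi_0(G)$. In positive degrees it is an exact sequence of groups.
\end{theorem}

This is the main theorem of \cite{LWYZ} as stated in its introduction, with the
same homotopy groups, in all degrees and with no hypothesis on $f$. There is one
difference from the detailed version \cite[Theorem~5.9]{LWYZ}. The mapping path
digraph used there, which we call $\oP_f$, is built from subdivision classes of
paths, and its fibre is the reduced loop-digraph $\oL G$. We do not prove that
version, because it is false.

\begin{theorem}[Theorem \ref{false}]\label{B}
For every based digraph $G$ and every $n\ge1$ we have $\bpi_n(\oL G)=0$. There
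is a map $f$ from a point to a six-vertex digraph for which no choice of maps
makes the above sequence exact with $\oP_f$ in place of $P_f$.
\end{theorem}

The plan of the proof of Theorem \ref{A} is the classical one
\cite[Chapter~8]{May}: check exactness on components, and commute loops with
the mapping path construction. What we add is a way to carry it out in digraphs
with very little preparation. Since $\min$ and $\max$ are digraph maps on any
line, one formula handles all subdivisions and two more give exactness. Cubical
sets, fibrations, common subdivisions and iterated mapping path digraphs are not
needed, and no result of the papers cited here is used.

Several ingredients have earlier sources. Loop objects on an infinite line occur
in \cite{LT,BBLL,CK}, and for the present theory in \cite{EIXYZ,LWY}, where they
are shown to shift degrees. The maps $\min$ and $\max$ are the familiar
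connections of cubical homotopy theory. Theorem \ref{B} is close to the theorem
of Li, Wu and Yau \cite{LWY} that the original loop-digraph of \cite{GLMY14} has
trivial fundamental group. Their proof also exploits a strict unit for
concatenation, and they use the same six-vertex digraph to rule out a degree
shift for that loop-digraph and two variants. Our contribution there is a short
argument that applies to $\oL G$, and the consequence for the Puppe sequence.

Section 2 fixes the definitions. Section 3 describes $\bpi_n$ as a set of
components, and Section 4 proves the Puppe sequence. Section 5, on which that
proof does not depend, treats the reduced construction.

\section{Background}

We recall the definitions of \cite{GLMY14,LWYZ} in the form in which we use them.

\subsection{Homotopy of Digraph Maps}
A \emph{digraph} is a set of vertices, possibly infinite, with a set of arrows
$v\to w$, which are ordered pairs of distinct vertices. Write $v\Rightarrow w$
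if $v=w$ or $v\to w$. A \emph{digraph map} is a map of vertices that preserves
$\Rightarrow$. In the product $G\times H$ the relation $\Rightarrow$ is defined
coordinatewise. The \emph{box product} $G\Box H$ keeps only those arrows of
$G\times H$ that change a single coordinate. Thus a map on a box product is a
digraph map exactly when it is one in each variable separately.

For digraph maps $g,g'\colon K\to G$, write $g\Rightarrow g'$ if
$g(v)\Rightarrow g'(v)$ for all $v$. Two maps are \emph{homotopic relative to}
a set $A$ of vertices if they are joined by a finite sequence of digraph maps
that agree on $A$, with consecutive terms related by $\Rightarrow$ or
$\Leftarrow$.

A \emph{line digraph} of length $m$ has vertices $0,\dots,m$ and exactly one
arrow, in either direction, between each pair of consecutive vertices. A
\emph{shrinking map} is a nondecreasing surjective digraph map between line
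digraphs. The digraph $J$ has vertices $0,1,2,\dots$ and an arrow from each even
number to each adjacent odd number. Its part on $0,\dots,m$ is $J_m$.

\subsection{Homotopy Groups of Digraphs}
All base-points are written $*$. Let $\bpi_0(G)$ be the based set of components
of $G$, directions being ignored, and write $v\sim w$ for vertices in the same
component. A sequence of based sets is \emph{exact} at a term if the image of
the incoming map is the preimage of the base-point under the outgoing map.

For $n\ge1$, an \emph{$n$-grid map} is a digraph map
$g\colon I^1\Box\cdots\Box I^n\to G$, with each $I^i$ a line digraph, that takes
the value $*$ whenever some coordinate is an end vertex. It is \emph{standard}
if each $I^i$ is of the form $J_{m_i}$. A \emph{subdivision} of $g$ is a
composite $g\circ(h_1\Box\cdots\Box h_n)$ with shrinking maps $h_i$. For
example, extending a standard grid map by $*$ to a larger standard grid is a
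subdivision.

\begin{definition}[{\cite[Definitions 4.3 and 4.8]{LWYZ}}]
\emph{$F$-homotopy} is the equivalence relation on $n$-grid maps generated by
passing to a subdivision and by $g\Rightarrow g'$ for maps with the same domain.
The set of $F$-homotopy classes of standard $n$-grid maps is $\bpi_n(G)$. To
multiply two classes, extend representatives by $*$ to a common standard grid
with even sides and concatenate them in the first coordinate.
\end{definition}

\section{Equivalent Description of the Homotopy Groups}

In this section we identify $\bpi_n(G)$ with the set of components of an
iterated loop-digraph. The following lemma replaces linear interpolation in an
interval. For two shrinking maps, its conclusion is proved by induction in
\cite[Section~1.2]{EIXYZ}.

\begin{lemma}\label{line}
Let $I$ be a line digraph or $J$. Then $\max,\min\colon I\times I\to I$ are
digraph maps. If $I$ is finite, any two digraph maps $r,r'\colon K\to I$ are
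homotopic relative to the set on which they agree.
\end{lemma}

\begin{proof}
Let $a\Rightarrow a'$ and $b\Rightarrow b'$, and put $k=\max(a,b)$ and
$k'=\max(a',b')$. If $k<k'$, we may assume $a'=k'$. Then $a\le k<a'\le a+1$, so
$k=a\to a'=k'$. If $k>k'$, we may assume $a=k$, and in the same way $a'=k'$ and
$k\to k'$. The argument for $\min$ is symmetric.

Now let $I$ have length $m$. The maps
\begin{equation}\label{interp}
r_k=\max\bigl(r,\min(r',k)\bigr),\qquad k\in I,
\end{equation}
form a homotopy from $r_0=r$ to $r_m=\max(r,r')$ that is stationary wherever
$r=r'$. Exchanging $r$ and $r'$ joins $r'$ to the same map.
\end{proof}

A \emph{path} in $G$ is an eventually constant digraph map $\gamma\colon J\to G$.
Its final value is $\gamma(\infty)$. A \emph{parametrization} of a line digraph
of length $m$ is a path in it from $0$ to $m$. A nondecreasing one always exists:
advance along the line, and pause for one step whenever the next arrow of $J$
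points the wrong way. Hence $v\sim w$ if and only if there is a path from $v$ to
$w$.

\begin{definition}
The \emph{path-digraph} $\PP G$ has as vertices the paths with $\gamma(0)=*$,
with the pointwise relation $\Rightarrow$. It is based at the constant path. The
\emph{loop-digraph} $\Omega G$ is its induced sub-digraph on the paths with
$\gamma(\infty)=*$.
\end{definition}

Both constructions are functors on based digraphs. Write
$g(s_1,\dots,s_n)=g(s_1)(s_2)\cdots(s_n)$ for a vertex $g$ of $\Omega^nG$. Then
the vertices of $\Omega^nG$ are the digraph maps $J^{\Box n}\to G$ that equal
$*$ outside a finite set and whenever some $s_i=0$, and $\Rightarrow$ is
pointwise. These maps are exactly the standard $n$-grid maps extended by $*$.

\begin{proposition}\label{comp}
For $n\ge1$, extension by $*$ induces a natural bijection
$\bpi_n(G)\cong\bpi_0(\Omega^nG)$.
\end{proposition}

\begin{proof}
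An arrow of $\Omega^nG$ is a relation $g\Rightarrow g'$ on a sufficiently large
standard grid. So grid maps that extend to the same component are $F$-homotopic.

Conversely, given any grid map $g$ on $I^1\Box\cdots\Box I^n$, choose a
parametrization $r_i$ of each $I^i$. Let $\kappa(g)$ be the component of
$g\circ(r_1\Box\cdots\Box r_n)$ in $\Omega^nG$. By Lemma \ref{line}, any two
parametrizations of $I^i$ are homotopic through parametrizations. Changing one
$r_i$ at a time, we see that $\kappa(g)$ does not depend on the choices. It is
unchanged by subdivision, since a parametrization followed by a shrinking map is
a parametrization. If $g\Rightarrow g'$, then $\kappa(g)=\kappa(g')$, by using
the same $r_i$ for both. Thus $\kappa$ is an invariant of $F$-homotopy. For
standard $g$, the choice $r_i=\min(-,m_i)$ shows that $\kappa(g)$ is the
component of the extension of $g$ by $*$.
\end{proof}

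Let $\gamma,\delta$ be paths with $\gamma(\infty)=\delta(0)$, and let $M$ be an
even number such that $\gamma$ is constant from $M$ on. Their
\emph{concatenation} is the path
\[
(\gamma\vee_M\delta)(s)=
\begin{cases}\gamma(s),&s\le M,\\ \delta(s-M),&s\ge M.\end{cases}
\]
For fixed $M$, the relations $\gamma\Rightarrow\gamma'$ and
$\delta\Rightarrow\delta'$ imply
$\gamma\vee_M\delta\Rightarrow\gamma'\vee_M\delta'$. For loops, increasing $M$ is
a subdivision, so it does not change the component in $\Omega G$. In particular,
\begin{equation}\label{shift}
{*}\vee_M\delta\sim\delta\qquad(\delta\in\Omega G).
\end{equation}

\begin{corollary}\label{group}
For $n\ge1$, $\bpi_n$ is a functor to groups, and to abelian groups if $n\ge2$.
For $n\ge0$ there is a natural bijection $\bpi_n(\Omega G)\cong\bpi_{n+1}(G)$,
which is an isomorphism of groups if $n\ge1$.
\end{corollary}

\begin{proof}
The product of $\bpi_n(G)$ is $\vee_M$ in $\Omega(\Omega^{n-1}G)$, so we may take
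$n=1$ for the group axioms. The product is well defined because finitely many
loops admit a common $M$. It is associative, unital and natural. A loop $\gamma$
followed by its reverse is $\gamma\circ r$ for a loop $r$ in $J_M$ based at $0$,
and Lemma \ref{line} contracts $r$ through loops. This gives inverses. For
$n\ge2$, concatenation in the second coordinate is another product with the same
unit, and the two satisfy the interchange law. Hence they agree and are
commutative. Finally, $\Omega^n(\Omega G)=\Omega^{n+1}G$, and for $n\ge1$ both
products use the first coordinate.
\end{proof}

\section{Puppe Sequence of Digraphs}

We first prove exactness on components and then apply the result to $\Omega^nf$.

\begin{definition}
The \emph{mapping path digraph} $P_f$ of a based digraph map $f\colon X\to G$ is
the induced sub-digraph of $X\times\PP G$ on the pairs $(x,\gamma)$ with
$\gamma(\infty)=f(x)$, based at $(*,*)$. With $j(\gamma)=(*,\gamma)$ and
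$f'(x,\gamma)=x$, we obtain a sequence of based digraph maps
\[
S(f)\colon\qquad
\Omega X\xrightarrow{\Omega f}\Omega G\xrightarrow{\ j\ }P_f
\xrightarrow{\ f'\ }X\xrightarrow{\ f\ }G .
\]
\end{definition}

\begin{proposition}\label{five}
The sequence $\bpi_0S(f)$ is exact at its three inner terms.
\end{proposition}

\begin{proof}
For a path $\alpha$ in $X$ and $t\in J$, put
\[
\alpha^{\le t}(s)=\alpha(\min(s,t)),\qquad
\alpha^{\ge t}(s)=\alpha(\max(s,t)).
\]
By Lemma \ref{line} these are paths, from $\alpha(0)$ to $\alpha(t)$ and from
$\alpha(t)$ to $\alpha(\infty)$, and they preserve $\Rightarrow$ in the variable
$t$. For large $t$ the first is $\alpha$ and the second is constant.

\emph{Exactness at $X$.} We have $f(x)\sim *$ if and only if there is a path
from $*$ to $f(x)$, that is, if and only if $x$ is in the image of $f'$.

\emph{Exactness at $P_f$.} The map $f'j$ is constant. Conversely, let
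$(x,\gamma)\in P_f$, and let $\alpha$ be a path from $x$ to $*$. Choose an even
$M$ from which $\gamma$ is constant. Then
\begin{equation}\label{lift}
t\longmapsto\bigl(\alpha(t),\ \gamma\vee_M f\alpha^{\le t}\bigr)
\end{equation}
is a path in $P_f$ from $(x,\gamma)$ to $j(\gamma\vee_Mf\alpha)$.

\emph{Exactness at $\Omega G$.} For $\alpha\in\Omega X$, formula \eqref{lift}
with $\gamma=*$ and $M=0$ joins the base-point to $j(f\alpha)$. Conversely, let
$\gamma\in\Omega G$, and let $t\mapsto(\alpha(t),\gamma_t)$ be a path in $P_f$
from the base-point to $j(\gamma)$. Then $\alpha\in\Omega X$. There are only
finitely many distinct $\gamma_t$, so all of them are constant from some even
$M$ on. Since $\gamma_t(\infty)=f\alpha(t)$, the formula
\begin{equation}\label{corner}
t\longmapsto\gamma_t\vee_M f\alpha^{\ge t}
\end{equation}
defines a path in $\Omega G$. It runs from ${*}\vee_Mf\alpha$ to $\gamma$, so
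$\gamma\sim f\alpha$ by \eqref{shift}.
\end{proof}

Let $f_n$ and $f'_n$ be the maps induced on $\bpi_n$, and let $\partial_{n+1}$ be
the composite $\bpi_{n+1}(G)\cong\bpi_n(\Omega G)\xrightarrow{j_n}\bpi_n(P_f)$.

\begin{theorem}[Puppe Sequence]\label{puppe}
For every based digraph map $f\colon X\to G$ and every $n\ge0$, the sequence
\[
\bpi_{n+1}(X)\xrightarrow{f_{n+1}}\bpi_{n+1}(G)
\xrightarrow{\partial_{n+1}}\bpi_n(P_f)\xrightarrow{f'_n}\bpi_n(X)
\xrightarrow{f_n}\bpi_n(G)
\]
is exact, and its maps are homomorphisms if $n\ge1$. These sequences join to
form a long exact sequence, natural in $f$.
\end{theorem}

\begin{proof}
By Corollary \ref{group} the displayed sequence is $\bpi_nS(f)$, so its maps are
homomorphisms for $n\ge1$. By Proposition \ref{comp} it is also
$\bpi_0\,\Omega^nS(f)$. In view of Proposition \ref{five}, it suffices to show
that $\Omega^nS(f)\cong S(\Omega^nf)$.

A vertex of either $\Omega^n\PP G$ or $\PP\,\Omega^nG$ is a digraph map $H(u,s)$
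on $J^{\Box n}\Box J$ with the following properties. It equals $*$ when some
coordinate is $0$ or when $u$ lies outside a finite set, and there is an $M$ such
that $H(-,s)$ is independent of $s$ for $s\ge M$. In both digraphs $\Rightarrow$
is pointwise. Hence $\Omega^n\PP G\cong\PP\,\Omega^nG$, naturally in $G$, and
this restricts to $\Omega^n\Omega G\cong\Omega\,\Omega^nG$. Likewise, both
$\Omega^nP_f$ and $P_{\Omega^nf}$ are the digraph of pairs $(g,H)$ with
$g\in\Omega^nX$ and $H(-,\infty)=fg$. On both sides, $j$ becomes
$H\mapsto(*,H)$ and $f'$ becomes $(g,H)\mapsto g$. This is the required
isomorphism.

A commutative square of based digraph maps induces a map between the
corresponding sequences $S(f)$, which gives naturality.
\end{proof}

\begin{remark}
In \cite{LWYZ}, every other triple of maps carries a sign. The maps written there
as $\Omega\partial_{n+1}$, $\Omega f'_n$ and $\Omega f_n$ correspond to
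$\partial_{n+2}$, $f'_{n+1}$ and $f_{n+1}$ precomposed with inversion. This
changes no kernel or image, and for $n\ge1$ the maps remain homomorphisms because
their domains are abelian. So the signed sequence is exact as well.
\end{remark}

\section{The Reduced Loop-Digraph}

We now explain why paths cannot be taken modulo subdivision. We first recall
\cite[Definitions 4.13, 4.14 and 5.4]{LWYZ}.

Let $\gamma\colon I\to G$ be a digraph map on a line digraph, with
$\gamma(0)=*$. Its \emph{minimal path} is obtained by collapsing the arrows of
$I$ on which $\gamma$ is constant. Its \emph{subdivision class}
$\langle\gamma\rangle$ consists of the maps with the same minimal path. These
classes are the vertices of $\oP G$, and $a\Rightarrow a'$ means that $a$ and
$a'$ have representatives $\gamma\Rightarrow\gamma'$ on a common line digraph.
The classes ending at $*$ span the induced sub-digraph $\oL G$. The pairs $(x,a)$
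with $a$ ending at $f(x)$ span the induced sub-digraph $\oP_f$ of
$X\times\oP G$.

\begin{lemma}\label{monoid}
Let $Y$ be a digraph with an associative multiplication $Y\times Y\to Y$ that is
a digraph map and has the base-point as a two-sided unit. Then $\bpi_n(Y)=0$ for
all $n\ge1$.
\end{lemma}

\begin{proof}
Pointwise multiplication, written as juxtaposition, gives every $\Omega^iY$ the
same structure. So we may assume $n=1$. For a loop $p$, let $Tp={*}\vee_2p$ be
its shift by two steps. The map $T$ is multiplicative, and $Tp\sim p$ by
\eqref{shift}.

Let $c\in\Omega Y$, and choose $k\ge1$ with $c(s)=*$ for $s\ge2k$. Put
\[
p=(T^{k-1}c)\cdots(Tc)\,c,\qquad p'=(T^kc)\,p=(Tp)\,c .
\]
The first expression for $p'$ gives $p'(s)=p(s)$ for $s\le2k$. The second gives
$p'(s)=p(s-2)$ for $s\ge2k$. Since $p(s)=*$ for $s\ge4k$, we have $p'=p\circ r$,
where $r$ is the parametrization of $J_{4k}$ with $r(s)=s$ for $s<2k$ and
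$r(s)=\min(s-2,4k)$ for $s\ge2k$. Hence $p'\sim p$ by Lemma \ref{line}. On the
other hand,
\[
p'=(Tp)\,c\sim(T^kp)\,c=c\vee_{2k}p .
\]
Thus $[p]=[c]\cdot[p]$ in the group $\bpi_1(Y)$, and $[c]$ is trivial.
\end{proof}

The homotopy groups of the next digraph are computed in \cite{LWY}. We need only
one nontrivial class, which can be exhibited directly.

\begin{example}\label{sphere}
Let $\Sigma$ have vertices $u_0,u_1,v_0,v_1,w_0,w_1$, base-point $u_0$, and arrows
$u_i\to v_l$, $v_i\to w_l$ and $u_i\to w_l$ for all $i,l$. We claim that
$\bpi_2(\Sigma)\ne0$.

On $\Sigma$ and on $J_m$ the relation $\Rightarrow$ is a partial order, and the
order complex of $\Sigma$ is the octahedral $2$-sphere. A grid map
$J_m\Box J_m\to\Sigma$ is order-preserving in each variable, hence on the product
poset. It therefore induces a simplicial map from a triangulated square to the
sphere that is constant on the boundary, and so it has a degree. Extension by $*$
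does not change the degree. A relation $g\Rightarrow g'$ is an order-preserving
map on $J_m\times J_m\times\{0<1\}$, which gives a homotopy relative to the
boundary. So the degree is constant on components of $\Omega^2\Sigma$.

Define $g\colon J_4\Box J_4\to\Sigma$ to be $u_0$ on the boundary and
\[
\bigl(g(i,l)\bigr)_{1\le i,l\le3}=
\begin{pmatrix}w_0&v_0&w_1\\ v_1&u_1&v_1\\ w_1&v_1&w_1\end{pmatrix}.
\]
Arrows of the grid go from even to odd coordinates, so $g$ is a grid map. The
only triangle that maps onto $u_1<v_0<w_0$ is $(2,2)<(1,2)<(1,1)$. Hence $g$ has
degree $\pm1$, and the claim follows from Proposition \ref{comp}.
\end{example}

\begin{theorem}\label{false}
For every based digraph $G$ and every $n\ge1$, we have $\bpi_n(\oL G)=0$. For
the map $f\colon *\to\Sigma$, there is no exact sequence
$\bpi_2(*)\to\bpi_2(\Sigma)\to\bpi_1(\oP_f)$.
\end{theorem}

\begin{proof}
Joining line digraphs end to end concatenates minimal paths. It therefore defines
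an associative multiplication on $\oL G$, whose unit is the class of the constant
loops. If $a\Rightarrow a'$ and $b\Rightarrow b'$, then concatenating
representatives that witness these two relations shows $ab\Rightarrow a'b'$. So
Lemma \ref{monoid} applies. For $f\colon *\to\Sigma$ we have $\oP_f=\oL\Sigma$.
The outer terms of the sequence thus vanish, while the middle term does not, by
Example \ref{sphere}.
\end{proof}

In particular, the isomorphism $\bpi_{n+1}(G)\cong\bpi_n(\oL G)$ of
\cite[Proposition~4.20]{LWYZ} fails. An arrow of $\oL G$ records that two loops
can be aligned but forgets the alignment, and the proof of that proposition
treats different alignments as compatible. The failure at $\bpi_2(G)$ is the
first one possible.

\begin{proposition}
The map $q\colon P_f\to\oP_f$, $(x,\gamma)\mapsto(x,\langle\gamma\rangle)$, is
bijective on $\bpi_0$ and surjective on $\bpi_1$. Consequently, the sequence with
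$\oP_f$ in place of $P_f$ and connecting maps $q_n\partial_{n+1}$ is exact at
$\bpi_1(\oP_f)$ and at every later inner term.
\end{proposition}

\begin{proof}
Here $\langle\gamma\rangle$ is the class of $\gamma$ restricted to a large $J_M$.
Composing representatives with a nondecreasing parametrization lifts every vertex
and every arrow of $\oP_f$ to $P_f$. Two paths with the same minimal path $\mu$
have the form $\mu r$ and $\mu r'$ for nondecreasing parametrizations $r,r'$. The
maps \eqref{interp} are then nondecreasing too, so the fibres of $q$ are
connected. Hence every map from a line digraph to $\oP_f$ lifts after
subdivision, with any prescribed lifts of its end points. This proves the first
assertion. The second follows from the first and Theorem \ref{puppe}, since $f'$
factors through $q$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBLL} E. Babson, H. Barcelo, M. de Longueville and R. Laubenbacher,
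\emph{Homotopy theory of graphs}, J. Algebraic Combin. \textbf{24} (2006), 31--44.

\bibitem{CK} D. Carranza and K. Kapulkin,
\emph{Cubical setting for discrete homotopy theory, revisited}, arXiv:2202.03516.

\bibitem{EIXYZ} B. Eldridge, S. O. Ivanov, X. Xu, S.-T. Yau and M. Zhang,
\emph{The discrete homotopy hypothesis for directed graphs}, arXiv:2605.04959.

\bibitem{GLMY12} A. Grigor'yan, Y. Lin, Y. Muranov and S.-T. Yau,
\emph{Homologies of path complexes and digraphs}, arXiv:1207.2834.

\bibitem{GLMY14} A. Grigor'yan, Y. Lin, Y. Muranov and S.-T. Yau,
\emph{Homotopy theory for digraphs}, Pure Appl. Math. Q. \textbf{10} (2014),
619--674.

\bibitem{KT} D. Kishimoto and Y. Tong,
\emph{Discrete homotopy groups of cubical sets}, arXiv:2606.28693.

\bibitem{LT} B. Larose and C. Tardif,
\emph{A discrete homotopy theory for binary reflexive structures},
Adv. Math. \textbf{189} (2004), 268--300.

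\bibitem{LWY} J. Li, J. Wu and S.-T. Yau,
\emph{Sphere homotopy groups of digraphs and the vanishing of the original higher
GLMY homotopy groups}, arXiv:2611.40998.

\bibitem{LWYZ} J. Li, J. Wu, S.-T. Yau and M. Zhang,
\emph{Homotopy groups and Puppe sequence of digraphs}, arXiv:2402.01110.

\bibitem{May} J. P. May, \emph{A Concise Course in Algebraic Topology},
University of Chicago Press, 1999.

\bibitem{Yam} S. Yamagata,
\emph{Mapping fiber graphs and loop graphs in naive discrete homotopy theory},
arXiv:2402.15714.

\end{thebibliography}
\end{document}
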